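\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tsig}{\tilde{\sigma}}
\newcommand{\mcr}{m_{\mathit{cr}}}
\newcommand{\alg}{\ensuremath{\mathit{ConstELM}}}
\newcommand{\Est}{\ensuremath{\mathit{Estimate}}}
\newcommand{\Res}{\ensuremath{\mathit{Resolve}}}
\newcommand{\uhead}[1]{\par\smallskip\noindent\underline{\em #1}\ }
\newcommand{\bhead}[1]{\par\smallskip\noindent\textbf{#1}\ }
\setlist[itemize]{leftmargin=*,itemsep=1pt}

\title{Dynamic Structural Clustering in Constant Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

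\begin{document}
\maketitle

\begin{abstract}
Structural clustering groups the vertices of a graph by the similarity of their neighbourhoods. We study its $\rho$-approximate version on a graph with $n$ vertices under edge insertions and deletions. For $M$ updates and failure probability $\delta^*$, Ruan, Gan, Wu and Wirth (SIGMOD 2021) obtained $O(\log^2 n+\log n\cdot\log\frac{M}{\delta^*})$ amortized update time. The best later bound, for polynomial $M$ and $1/\delta^*$, is $O(\log n)$ amortized in expectation (Zhao et al., KDD 2025).

In that regime, we reduce the update time on the word RAM to the optimal $O(1)$ \emph{in the worst case}, with high probability and in linear space. The result covers Jaccard, cosine and Dice similarity, allows the clustering parameters to be chosen at query time, and holds against an \emph{adaptive} adversary. For arbitrary $M$ and $\delta^*$, we obtain $O(1+\log\frac{M}{\delta^*}/\log n)$ expected amortized time. Our main tool is a similarity estimator that runs in constant expected time by consulting hashed sketches, although its output distribution is essentially independent of the hash function.
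\end{abstract}

\section{Introduction}

Structural clustering~\cite{scan} is a widely used method for finding communities, hubs and outliers in a graph. It has two parameters, $\eps$ and $\mu$. An edge is \emph{similar} when the neighbourhoods of its endpoints have similarity at least $\eps$, and a vertex with at least $\mu$ similar edges is a \emph{core} vertex. Clusters grow from the core vertices along similar edges.

\uhead{The Dynamic Scenario.}
A single edge update can change $\Omega(n)$ exact labels. Ruan, Gan, Wu and Wirth~\cite{rgww} therefore allowed either label for edges whose similarity is near $\eps$. Under this \emph{$\rho$-approximate} notion, their algorithm $\mathit{DynELM}$ has polylogarithmic amortized update time. The fastest algorithm known to us is VD-STAR~\cite{vdstar}. It takes $O(\log n)$ expected amortized time per update, and accepts $\eps$ and $\mu$ as part of each query.

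\uhead{The Challenges.}
Both algorithms estimate a similarity by sampling neighbours. A polynomially small failure probability requires $\Omega(\log n)$ samples, and every inserted edge needs an estimate. One may hope to pack the samples into $O(1)$ machine words by hashing the neighbourhoods in advance. However, the reported labels then depend on a hash function shared by all vertices. A user whose updates react to earlier answers invalidates the analysis of such a scheme, whereas fresh sampling is unaffected. Sketches are in fact vulnerable to adaptive inputs~\cite{hw}.

\uhead{Our Solutions.}
We use packed sketches only to decide \emph{how} to simulate a fixed random experiment, which is defined in terms of fresh samples. Run directly, the experiment takes polylogarithmic time. With accurate hints from the sketches, it can be simulated in constant expected time. All accurate hints give the same output distribution, up to a negligible error, so the answers reveal almost nothing about the hash function.

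\uhead{Our Contributions.}
Let $\rho>0$ be any constant, and let $\mcr$ be the number of similar edges incident on core vertices. The following results hold for Jaccard, cosine and Dice similarity, in linear space, with $\eps$ and $\mu$ given at query time. Table~\ref{tab} compares them with earlier work.
\begin{itemize}
\item For any number $M$ of adaptively chosen updates and any failure probability $\delta^*$, our algorithm \alg{} has expected amortized update time $O(1+\log\frac{M}{\delta^*}/\log n)$. It reports a clustering in $O(1+\mcr)$ worst-case time (Theorem~\ref{thm:amortized}).
\item For polynomially many operations, a variant processes \emph{every} update in $O(1)$ time, with high probability (Theorem~\ref{thm:worst}). Against an oblivious adversary, the query time is unchanged. Against an adaptive one, a query has an additional delay that is $O(1)$ in expectation and $O(\log^6 n)$ with high probability. In particular, the $O(n+m)$ retrieval bound of~\cite{rgww} is kept.
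\end{itemize}
We also prove that the hash function has to stay hidden: a linear-size representation of sets that works for every pair needs $\Omega(\log n)$ memory reads per comparison (Theorem~\ref{thm:public}). Our results are asymptotic. The hidden constants are large, and we make no claim about practical speed.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Algorithm & Update time & Query time & Restriction\\
\midrule
$\mathit{DynELM}$~\cite{rgww} & $O(\log^2 n)$ amortized & $O(n+m)$ & $\eps,\mu$ fixed\\
BOTBIN~\cite{botbin} & $O(\log^2 n)$ expected & $O(1+\mcr)$ & random updates, Jaccard\\
VD-STAR~\cite{vdstar} & $O(\log n)$ expected amortized & $O(1+\mcr)$ & \\
\midrule
Theorem~\ref{thm:amortized} & $O(1)$ expected amortized & $O(1+\mcr)$ & \\
Theorem~\ref{thm:worst} & $O(1)$ worst case & $O(1+\mcr)$ & oblivious adversary\\
Theorem~\ref{thm:worst} & $O(1)$ worst case & $O(1+\mcr)$ expected & \\
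\bottomrule
\end{tabular}
\caption{Bounds for constant $\rho$, when $M$ and $1/\delta^*$ are polynomial in $n$.}
\label{tab}
\end{table}

\bhead{Paper Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:problem} give the background and state the problem. Sections~\ref{sec:sketch} and~\ref{sec:hide} construct the estimator, and Section~\ref{sec:maintain} explains when to call it. Sections~\ref{sec:alg} and~\ref{sec:worst} prove the two main theorems. Section~\ref{sec:limits} treats cluster-group-by queries and the lower bound, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structural Clustering Setup}

Let $G=\langle V,E\rangle$ be a simple undirected graph with $V=\{1,\dots,n\}$, and let $m$ be its current number of edges. The set $N[u]$ consists of $u$ and its neighbours. For non-empty sets $S$ and $T$ with $I=|S\cap T|$, the Jaccard, Dice and cosine similarities are, in this order,
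\begin{equation}\label{eq:sims}
\frac{I}{|S|+|T|-I}\;\le\;\frac{2I}{|S|+|T|}\;\le\;\frac{I}{\sqrt{|S|\,|T|}}\,.
\end{equation}
We fix one of them, denote it by $\sigma(S,T)$, and write $\sigma(u,v)=\sigma(N[u],N[v])$.

An \emph{edge labelling} marks each edge as similar or dissimilar. Given a labelling and an integer $\mu\ge1$, the core vertices are those with at least $\mu$ similar edges. The core vertices and the similar edges between them form the \emph{sim-core graph}. A \emph{cluster} is a connected component of this graph, together with all vertices joined to it by a similar edge. The \emph{clustering} is the collection of all clusters.

\subsection{Related Work}

\uhead{Structural Clustering.}
The exact dynamic algorithms~\cite{pscan,gsindex} can take $\Omega(n)$ time per update. Ruan et al.~\cite{rgww} observed that an approximate label survives a number of updates proportional to the degrees of its endpoints. We rely on this \emph{update affordability}. BOTBIN~\cite{botbin} uses bottom-$k$ sketches and a table indexed by rounded values of $\eps$; our query index is a constant-time version of that table. VD-STAR~\cite{vdstar} combines update affordability with fresh sampling and query-time parameters. Hashing is applied to the static problem in~\cite{tds}.

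\uhead{Sketches and Adaptivity.}
Short fingerprints and word-parallel intersection of hashed sets are established techniques~\cite{bpp,lk}, which Section~\ref{sec:sketch} adapts. General defences against adaptive inputs keep many independent copies of a structure and consult at least logarithmically many of them per answer~\cite{beimel,cn}. The closest idea to ours is due to van den Brand et al.~\cite{maxflow}, in work on maximum flow. They output a noisy value whose distribution depends only on the true value, and consult the more accurate oblivious estimators only rarely. We follow this principle with a different sampler, whose overhead is constant. The sampler is a Bernoulli factory~\cite{ko} aided by hints, and Lemma~\ref{lem:resolve} adapts the random-walk factory of Huber~\cite{huber}.

\subsection{The $\rho$-Approximate Notion}

\begin{definition}
Fix a constant $\rho\in(0,1)$. A labelling is \emph{valid for $\eps$} if every edge with $\sigma(u,v)\ge\eps+\rho$ is similar, and every edge with $\sigma(u,v)\le\eps-\rho$ is dissimilar.
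\end{definition}

This is the additive notion of~\cite{botbin,vdstar}. The notion of~\cite{rgww} has thresholds $(1\pm\rho)\eps$ for a constant $\eps$, and is covered by using $\rho\eps$ in place of $\rho$. By the sandwich guarantee of~\cite{rgww}, the clustering of a valid labelling lies between the exact clusterings for the two thresholds.

\subsection{Model and Tools}

We use a word RAM with $\Theta(\log n)$-bit words, on which a random word is drawn in constant time. We assume that $n$ exceeds a suitable constant, and put $L=\lceil\log_2 n\rceil$. Hidden constants may depend on $\rho$.

\begin{fact}\label{fact:dict}
There are randomized dictionaries for $O(1)$-word entries that use space linear in $n$ plus the current number of entries, and that have either of the following guarantees on operations chosen independently of their random bits.
\begin{itemize}
\item[(a)] Lookups take $O(1)$ worst-case time, and updates take $O(1)$ expected amortized time~\cite{dph}.
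\item[(b)] For any constant $c$, with probability at least $1-n^{-c}$, each of the first $n^c$ operations takes $O(1)$ time~\cite{dm,iceberg}.
\end{itemize}
\end{fact}

\begin{fact}[\cite{pt}]\label{fact:sort}
A set of $k$ integers of $O(L)$ bits can be sorted deterministically in $O(k)$ space and $O(k+k\log k/\log L)$ time.
\end{fact}

We store all records and array cells in one dictionary, under fresh names. Thus allocating or releasing a word costs one dictionary operation, and the space is proportional to $n$ plus the number of live words.

The algorithm has a confidence parameter $\lambda$, which is a power of two with $L\le\lambda\le n^2$. A quantity is \emph{negligible} if it is $e^{-\Omega(\lambda)}$. We measure time in \emph{ticks}, where a tick is $\lceil\lambda/L\rceil$ word or dictionary operations. In the main case, $\lambda=\Theta(\log n)$ and a tick is $O(1)$ operations.

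\section{Problem Formulation \& Rationale}\label{sec:problem}

\begin{definition}[Dynamic Structural Clustering]
The graph starts without edges, and $O(n)$ preprocessing time is allowed. An \emph{update} inserts an absent edge or deletes a present one. A \emph{query} specifies $\eps\in(0,1]$ and $\mu\ge1$. A \emph{valid answer} is the clustering determined by $\mu$ and some labelling that is valid for $\eps$.
\end{definition}

An \emph{oblivious} adversary fixes the operations in advance. An \emph{adaptive} adversary has unlimited computing power and chooses each operation after seeing all earlier answers. It does not see the algorithm's memory or running times.

\uhead{The Rationale in Our Solution.}
For every edge, we maintain an estimate $\tsig(u,v)$ with
\begin{equation}\label{eq:goal}
|\tsig(u,v)-\sigma(u,v)|<\rho .
\end{equation}
The rule ``similar if and only if $\tsig(u,v)\ge\eps$'' is then valid for every $\eps$. Each vertex keeps a slightly outdated copy of its neighbourhood, which is rebuilt in the background, and each update refreshes $O(1)$ estimates from these copies. The main task is therefore static: after linear preprocessing of each set, estimate the intersection of any two sets in constant time.

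\section{Estimating Intersections with Packed Sketches}\label{sec:sketch}

A \emph{comparison} is a triple $(S,T,d)$, where $d\le n^2$ is a power of two and $S,T\subseteq V$ have at most $d$ elements each. Its \emph{value} is $p=|S\cap T|/d$. Each set is stored as an array, and its elements are also entered in the dictionary. We can then flip a fresh \emph{$p$-coin} with $O(1)$ operations: draw $i\in\{1,\dots,d\}$ uniformly, and report heads if $S$ has an $i$th element and that element is in $T$.

\begin{lemma}\label{lem:sketch}
After $O(n)$ preprocessing, which draws a random function $h$, the following hold.
\begin{itemize}
\item For every $h$, the sketch of a pair $(S,d)$ can be built in $O(d)$ ticks and $O(d)$ space.
\item For every $h$ and $j\in\{1,\dots,\log_2\lambda\}$, the sketches of $(S,d)$ and $(T,d)$ determine a number $\hat p_j$, which can be computed in $O(8^j)$ ticks.
\item For each fixed comparison, except with negligible probability over $h$, we have $|\hat p_j-p|\le2^{-j}$ for all $j$. In that case we call $h$ \emph{good} for the comparison.
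\end{itemize}
\end{lemma}

\begin{proof}
\emph{Construction.}
For each $x\in V$, store an independent uniform $3L$-bit fraction $h(x)\in[0,1)$. The \emph{bucket} of $x$ is $\lfloor4d\,h(x)\rfloor$. For each level $j$, put
\[
s_j=\min\{d,\,4^j\lambda\},\qquad f_j=2^{j+4}\max\{1,\,\lambda/d\}.
\]
Checking the two cases for $s_j$ gives
\begin{equation}\label{eq:sf}
2^{j+4}\max\{s_j,\lambda\}\;\le\;s_jf_j\;\le\;16\cdot8^j\lambda .
\end{equation}
Let $S_j$ consist of the elements of $S$ in the first $4s_j$ buckets. Level $j$ is \emph{packed} if $f_j\le L/16$. The packed levels are $1,\dots,J$ for some $J\ge0$, and $2^J\le d$. At a packed level, the \emph{fingerprint} of $x$ consists of the $f_j$ bits of $h(x)$ that follow the bucket number. The bucket and the fingerprint together form the \emph{key} of $x$.

If $|S_j|>4s_j$ for some $j$, the sketch is \emph{void}, and all estimates involving it are $0$. Otherwise it contains the stored set $S$, the sizes $|S_j|$ for the distinct values of $s_j$, and the set $S_{\log_2\lambda}$ sorted by $h$. Each $S_j$ is a prefix of this sorted list. The sketch also contains one bit string per packed level $j$. For each of the first $4s_j$ buckets in turn, the string lists the fingerprints in that bucket in sorted order, with repetitions. Each fingerprint is preceded by a $1$, and each bucket ends with a $0$. The length is $4s_j+(f_j+1)|S_j|=O(s_jf_j)$.

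At an unpacked level, let $\hat p_j=|S_j\cap T_j|/s_j$. At a packed level, let $s_j\hat p_j$ be the size of the intersection of the two multisets of keys.

\emph{Running time.}
We need two operations on strings. The first counts common keys by merging two strings, bucket by bucket. The second derives the string of level $j$ from that of level $j+1$: it takes the prefix of length $4s_j+(f_{j+1}+1)|S_j|$ and drops the second half of each fingerprint. Each operation is performed by an automaton that reads one bit per move, from left to right in each string. Its state holds at most two fingerprints and $O(\log L)$ further bits, including $f_j$, so it has at most $L/4$ bits.

We tabulate the effect of $\lfloor L/8\rfloor$ moves for every state and every choice of the next at most $\lfloor L/8\rfloor$ bits of each string. An entry records the new state, the numbers of bits consumed, and the output bits or the number of matches. There are $O(\sqrt n)$ entries, computed in $o(n)$ time. With these tables, either operation takes $O(1+s_jf_j/L)$ time.

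At an unpacked level, we look up each element of $S_j$ in $T$. This takes $O(s_j)=O(s_jf_j/L)$ operations. By~\eqref{eq:sf}, every $\hat p_j$ therefore costs $O(8^j)$ ticks.

To build the sketch, count the elements of each bucket in $O(d)$ time. If the sketch is not void, sort at most $\min\{d,4\lambda^3\}$ elements, at $O(1)$ ticks each by Fact~\ref{fact:sort}. Write the string of level $J$ directly, in $O(d)$ time, and derive the lower levels from it. As $f_j$ doubles with $j$ and $f_J\le L$, the time and space for the strings are $O(\sum_{j\le J}(1+df_j/L))=O(d)$.

\emph{Accuracy.}
Fix $j$, and put $r=2^{-j}$ and $Z=S_j\cup T_j$. We claim that, except with negligible probability,
\begin{equation}\label{eq:sample}
|Z|\le4s_j\qquad\text{and}\qquad\bigl||S_j\cap T_j|-ps_j\bigr|\le rs_j/2 .
\end{equation}
If $s_j=d$, this always holds. Otherwise $s_j=\lambda/r^2$, and $|Z|$ and $|S_j\cap T_j|$ are binomial variables. The first has mean at most $2s_j$, and the second has mean $ps_j\le s_j$. By Chernoff bounds, \eqref{eq:sample} fails with probability at most $e^{-2s_j/3}+2e^{-\lambda/12}$. If \eqref{eq:sample} holds at all levels, neither sketch is void.

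Now let $j$ be packed, and condition on a set $Z$ with $|Z|\le4s_j$. Its keys are independent and uniform over $4s_j2^{f_j}$ values. Reveal them in order of vertex number, and let $R$ count those equal to an earlier key. Each key repeats with conditional probability at most $2^{-f_j}$. A union bound over subsets of $Z$, together with~\eqref{eq:sf}, gives
\[
\Pr[R\ge rs_j/2]\le2^{4s_j-f_jrs_j/2}\le2^{-4\lambda}.
\]
A key held by $k\ge1$ elements of $Z$ contributes between $0$ and $k-1$ matches beyond those due to $S_j\cap T_j$. Hence $0\le s_j\hat p_j-|S_j\cap T_j|\le R$. A union bound over the levels completes the proof.
\end{proof}

\section{Hiding the Sketches}\label{sec:hide}

In this section, $p\in[0,1]$ is unknown. We may flip independent $p$-coins at $O(1)$ ticks each. For $1\le j\le\log_2\lambda$, we may also request a \emph{hint} $\hat p_j$ at $O(8^j)$ ticks. The hints are arbitrary numbers, fixed before any coin is flipped. They are \emph{accurate} if $|\hat p_j-p|\le2^{-j}$ for all $j$.

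\begin{theorem}\label{thm:hide}
For every constant $\alpha>0$, there are a procedure \Est{} and distributions $\mathcal D_p$, depending only on $p$, $\alpha$ and $\lambda$, with the following properties.
\begin{itemize}
\item A sample from $\mathcal D_p$ is within $\alpha$ of $p$, except with negligible probability.
\item With any hints, \Est{} always stops within $O(\lambda^5)$ ticks.
\item With any accurate hints, its output distribution has negligible total variation distance from $\mathcal D_p$, and the sixth moment of its number of ticks is $O(1)$.
\end{itemize}
\end{theorem}

Replacing each flip by a fair flip with probability $1/2$ turns $p$ into $1/4+p/2$. We apply the same map to the hints, which stay accurate, and its inverse to the output. So we may assume $p\in[1/4,3/4]$ and aim for error $\alpha/2$. Coins of known rational bias are generated from $\lambda$ random bits in $O(1)$ ticks. This changes each probability by at most $2^{-\lambda}$, which is negligible in total and is ignored below.

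\subsection{Random Walks}

A \emph{walk with bar $a$} moves on the integers. In each move, it goes up by one with probability $p/2$, goes down by one with probability $a/2$, and otherwise stays. A move needs a fair coin, followed by a $p$-coin or an $a$-coin. The walk \emph{dies} when it reaches $0$. If $X$ is its height, then $(a/p)^X$ is a martingale. For $p>a$, a walk at height $i$ eventually dies with probability $(a/p)^i$. Ignoring death, let $\Delta_t$ be the displacement after $t$ moves. Hoeffding's inequality gives, for either sign,
\begin{equation}\label{eq:hoeffding}
\Pr\bigl[\pm\bigl(\Delta_t-t(p-a)/2\bigr)\ge x\bigr]\le e^{-x^2/(2t)} .
\end{equation}

In the next two lemmas, $a\in[1/8,3/4]$ and $r=2^{-j}$ with $1\le j\le\log_2\lambda$. The first shows that a walk rarely lives long unless $p$ is clearly above $a$. The second shows that if $p$ is known to be clearly above $a$, then we can sample the fate of the walk quickly.

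\begin{lemma}\label{lem:survive}
If $p\le a+3r$, a walk started at height $1$ is alive after $r^{-2}$ moves with probability $O(r)$.
\end{lemma}

\begin{proof}
Increasing $p$ only helps survival, so assume $a\le p\le a+3r$. Let $\xi$ be the first time at which the height is $0$ or $1/r$. By the gambler's ruin formula, it is $1/r$ with probability $q=1/\sum_{i=0}^{1/r-1}(a/p)^i$. Since $(a/p)^{1/r}\ge(1+24r)^{-1/r}\ge e^{-24}$, we have $q=O(r)$. A move from height $X$ increases the squared height by $X(p-a)+(p+a)/2\ge1/8$ in expectation. Optional stopping gives $\E[\xi]\le8qr^{-2}$. The survival probability is thus at most $q+\Pr[\xi>r^{-2}]\le9q$.
\end{proof}

\begin{lemma}\label{lem:resolve}
For $1\le i\le2r^{-2}$, there is a procedure $\Res(a,r,i)$ that always stops within $O(\lambda^2r^{-2})$ ticks. If $p\ge a+r$, it reports death with probability $(a/p)^i$, up to a negligible error, and the sixth moment of its cost is $O(r^{-12})$.
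\end{lemma}

\begin{proof}
Put $a_k=a+r/2-r2^{-k}$ and $t_k=4^kr^{-2}$. Then $a_1=a$ and $a_k\le1$. Start at height $i$, and perform the following stage for $k=1,\dots,\log_2\lambda$.
\begin{itemize}
\item Make $t_k$ moves with bar $a_k$. If the walk dies, stop and report death.
\item Otherwise, let $X$ be the height, and flip $X$ coins of bias $a_k/a_{k+1}$. If any shows tails, stop and report survival.
\end{itemize}
If all stages are passed, report survival. The height in stage $k$ is $O(t_k)$, so the stage costs $O(t_k)$ ticks. This gives the worst-case bound.

Suppose $p\ge a+r$, so that $p-a_k\ge r/2$. By~\eqref{eq:hoeffding}, the displacement in stage $k$ is at least $rt_k/8$, except with probability $e^{-4^k/128}$. In that case, as $a_k/a_{k+1}\le1-r2^{-k-1}$, all coins show heads with probability at most $e^{-2^k/16}$. So stage $k$ is passed with probability at most $2e^{-2^k/64}$. This yields the moment bound, and shows that passing all stages has negligible probability.

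Assign the value $(a_k/p)^X$ to a running state with bar $a_k$ and height $X$. Assign $1$ to a stop with death and $0$ to a stop with survival. Every move preserves the expected value. So does the change of bar, because
\[
(a_k/a_{k+1})^X\,(a_{k+1}/p)^X=(a_k/p)^X .
\]
All values lie in $[0,1]$. Hence the probability of reporting death differs from $(a/p)^i$ by at most the probability of passing all stages.
\end{proof}

\subsection{A Threshold Test}

The \emph{slow test} with bar $a$ starts $19$ independent walks at height $1$, and accepts if all are alive after $\lambda^3$ moves. It uses no hints. Let $\phi_a(p)$ be its acceptance probability. For a constant $\eta>0$, the death probability $a/p$ and inequality~\eqref{eq:hoeffding} give, respectively,
\begin{equation}\label{eq:phi}
\phi_a(p)\ge\eta^{19}\ \text{ if }p\ge a+\eta,\qquad
\phi_a(p)\le e^{-\eta^2\lambda^3/8}\ \text{ if }p\le a-\eta .
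\end{equation}
The \emph{fast test} starts the same walks. For $j=1,\dots,\log_2\lambda$, it does the following.
\begin{itemize}
\item Advance each walk until it has made $4^j$ moves. Reject if one dies.
\item Request $\hat p_j$. If $\hat p_j\ge a+2\cdot2^{-j}$, run $\Res(a,2^{-j},X)$ independently for the height $X$ of each walk. Then stop, accepting if and only if all $19$ calls report survival.
\end{itemize}
If the loop ends without a decision, the fast test completes the slow test. Its cost is always $O(\lambda^4)$ ticks.

\begin{lemma}\label{lem:test}
With any accurate hints, the fast test accepts with probability $\phi_a(p)$, up to a negligible error, and the sixth moment of its cost is $O(1)$.
\end{lemma}

\begin{proof}
If no $j$ satisfies $\hat p_j\ge a+2\cdot2^{-j}$, the two tests coincide. Otherwise, let $j$ be the first such index. Accuracy gives $p\ge a+2^{-j}\ge a+1/\lambda$. By Lemma~\ref{lem:resolve} and the Markov property, the acceptance probability is negligibly far from the probability that none of the $19$ walks \emph{ever} dies. A walk that dies at move $t$ has $\Delta_t<0$. By~\eqref{eq:hoeffding}, it dies after move $\lambda^3$ with probability at most
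\[
\sum_{t>\lambda^3}e^{-t/(8\lambda^2)}=O(\lambda^2e^{-\lambda/8}).
\]
This proves the first claim.

For the cost, regard the completion of the slow test as iteration $\log_2\lambda+1$. Given that iteration $j$ is reached, its cost has $L^6$-norm $O(8^j)$. Iteration $j+1$ is reached only if $p<a+3\cdot2^{-j}$ and all walks are alive after $4^j$ moves. By Lemma~\ref{lem:survive}, this has probability $O(2^{-19j})$. Minkowski's inequality bounds the $L^6$-norm of the total cost by $O(\sum_j8^j2^{-19j/6})=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hide}]
Let $\eta\le\min\{\alpha/6,1/16\}$ be a constant power of two. A \emph{round} considers the multiples $y$ of $\eta$ in $[1/4,3/4]$, in increasing order. For each $y$, it tests the $p$-coin with bar $y-2\eta$. Independently, it tests the complementary coin with bar $1-y-2\eta$, using the hints $1-\hat p_j$. If both tests accept, the procedure outputs $y$ and stops. After $\lambda$ unsuccessful rounds, it outputs $1/2$.

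Let \Est{} be this procedure with fast tests, and let $\mathcal D_p$ be its output distribution with slow tests. Some $y$ satisfies $|y-p|\le\eta$. By~\eqref{eq:phi}, each slow round therefore succeeds with probability at least $\eta^{38}$, and the failure of all rounds has negligible probability. If $|y-p|\ge3\eta$, one of the two slow tests for $y$ accepts with negligible probability. As $3\eta\le\alpha/2$, the first property follows.

There are $O(\lambda)$ tests, which gives the second property. With accurate hints, Lemma~\ref{lem:test} lets us couple all fast tests with their slow versions, except with negligible probability. Moreover, the fast rounds are independent, each succeeds with probability at least $\eta^{38}/2$, and each has cost of $L^6$-norm $O(1)$. The total cost thus has $L^6$-norm $O(\sum_{i\ge0}(1-\eta^{38}/2)^{i/6})=O(1)$.
\end{proof}

\section{Maintaining the Edge Labelling}\label{sec:maintain}

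Let $\gamma$ be the largest power of two not exceeding $\rho/5$, and fix the constants
\[
\alpha=\gamma^3/4,\qquad\beta=\gamma^2/16,\qquad K=2+2/\beta .
\]
An update \emph{touches} the two endpoints of its edge. A set $S$ is \emph{close to} a non-empty set $N$ if $|S\triangle N|\le\beta|N|$.

\subsection{Update Affordability}

\begin{lemma}\label{lem:stable}
If $S$ is close to $N$ and $T$ is close to $N'$, then $|\sigma(S,T)-\sigma(N,N')|\le\gamma$.
\end{lemma}

\begin{proof}
The Jaccard distance $|S\triangle N|/|S\cup N|$ is a metric, so the Jaccard similarity changes by at most $2\beta$. The Dice similarity is its image under the $2$-Lipschitz map $x\mapsto2x/(1+x)$, and changes by at most $4\beta$. The cosine similarity is the inner product of the normalized indicator vectors. Since $\bigl\|x/\|x\|-y/\|y\|\bigr\|\le2\|x-y\|/\|y\|$, each of these vectors moves by at most $2\sqrt\beta$. Their inner product changes by at most $4\sqrt\beta=\gamma$.
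\end{proof}

\subsection{Snapshots}

Each vertex $u$ has a current \emph{snapshot} $S_u$, initially $\{u\}$. This is a fixed set, stored with its sketches for the $O(1)$ powers of two $d\in[\,|S_u|,\,2|S_u|/\gamma^2\,]$. Snapshots are replaced in \emph{cycles}. When an update touches $u$ and no cycle is running there, a cycle starts. Its \emph{size} $D$ is the value of $|N[u]|$ just after that update. The cycle does the following, in order.
\begin{itemize}
\item It copies $u$ and its adjacency list into a new set. The list is scanned from head to tail. New neighbours are inserted at the head, behind the scan, and deleting the entry under the scan pointer advances the pointer.
\item It builds the sketches of the new set.
\item It erases the snapshot retired by the previous cycle.
\end{itemize}
The work is spread over exactly $\lceil D/K\rceil$ \emph{instalments}, one for each update touching $u$, beginning with the update that starts the cycle. At the end of the last instalment, the new set becomes $S_u$ and the old snapshot is retired.

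The sizes $D$ and $D'$ of consecutive cycles are positive and satisfy $|D'-D|\le\lceil D/K\rceil$, so they are within a factor of $3$. By Lemma~\ref{lem:sketch}, a cycle therefore needs at most $AD$ ticks, for a constant $A$. Each instalment performs $AK$ ticks, and idles if no work is left.

\begin{lemma}\label{lem:snapshot}
The sets $S_u$ are determined by the update sequence alone. After each instalment, $S_u$ is close to $N[u]$, and the snapshots of $u$ occupy $O(|N[u]|)$ words.
\end{lemma}

\begin{proof}
Copying comes first in a cycle and uses no randomness, and the time of replacement depends only on $D$. This proves the first claim.

Let $D$ be the size of the cycle that produced $S_u$. Let $t$ count the updates touching $u$ after the one that started this cycle. A vertex whose edge to $u$ is not among these updates is in $S_u$ if and only if it is in $N[u]$. Hence $|S_u\triangle N[u]|\le t$. If no cycle is running, then $t=\lceil D/K\rceil-1$. If a cycle of size $D'$ is running, then $t\le(\lceil D/K\rceil-1)+(\lceil D'/K\rceil-1)$. Both sizes are at most $|N[u]|+t$. So $t\le2(|N[u]|+t)/K$, that is, $t\le\beta|N[u]|$. Finally, $u$ stores sets from at most three consecutive cycles, each of size $O(|N[u]|)$.
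\end{proof}

\subsection{Refreshing the Estimates}

To \emph{refresh} an edge, let $S$ and $T$ be the snapshots of its endpoints, with $|S|\le|T|$. If $|S|\le\gamma^2|T|$, set $\tsig=0$. Otherwise, let $d$ be the least power of two with $d\ge|T|$. Then $d<2|S|/\gamma^2$, so both sketches for $d$ exist. Run \Est{} on the comparison $(S,T,d)$, with the hints of Lemma~\ref{lem:sketch}, and let $Y$ be the output. Substitute the point of $[0,|S|]$ nearest to $dY$ for $I$ in~\eqref{eq:sims}. Round the resulting similarity down to a multiple of $\gamma$ to obtain $\tsig$.

Apart from its adjacency list, each vertex keeps its edges in a queue. An inserted edge is refreshed and joins the back of both queues. Each update touching $u$ also refreshes the first $K$ edges in the queue of $u$, or all of them if there are fewer, and moves them to the back.

\begin{lemma}\label{lem:refresh}
If every call of \Est{} has error at most $\alpha$, then \eqref{eq:goal} holds for all edges after every update.
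\end{lemma}

\begin{proof}
Consider the latest refresh of $(u,v)$. If $|S|\le\gamma^2|T|$, then $\sigma(S,T)\le\sqrt{|S|/|T|}\le\gamma$ by~\eqref{eq:sims}. Otherwise, each similarity in~\eqref{eq:sims} is $(2/|S|)$-Lipschitz in $I\in[0,|S|]$, so the error before rounding is at most $2\alpha d/|S|\le\gamma$. In both cases $|\tsig-\sigma(S,T)|\le2\gamma$. By Lemmas~\ref{lem:stable} and~\ref{lem:snapshot}, $\sigma(S,T)$ was within $\gamma$ of $\sigma(u,v)$ at that time.

Let $D$ be the value of $|N[u]|$ when the edge last joined the back of the queue of $u$. Suppose that $t$ later updates have touched $u$. Each of them removed $K$ of the fewer than $D$ edges ahead of $(u,v)$. Thus $t\le D/K\le(|N[u]|+t)/K$, and $t\le\beta|N[u]|$. The edge was refreshed when it joined the back, so the neighbourhood of $u$ at the latest refresh is close to the current one. The same holds for $v$. By Lemma~\ref{lem:stable}, the total error is at most $4\gamma<\rho$.
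\end{proof}

\section{The \alg{} Algorithm}\label{sec:alg}

For each $\ell\in\{\gamma,2\gamma,\dots,1\}$, we keep the graph $G_\ell$ of edges with $\tsig\ge\ell$ in doubly linked adjacency lists. Its non-isolated vertices are grouped by degree, and the non-empty groups form a doubly linked list sorted by degree. A unit change of degree moves a vertex to an adjacent, possibly new, group. Hence changing one estimate costs $O(1)$ operations in these graphs.

\alg{} processes an update of $(u,w)$ as follows.
\begin{itemize}
\item \textbf{Step 1.} Modify the adjacency lists and queues of $u$ and $w$. For a deletion, also remove the edge from every $G_\ell$.
\item \textbf{Step 2.} Perform one instalment at $u$ and one at $w$, starting cycles as necessary.
\item \textbf{Step 3.} Refresh the inserted edge, if any, and the first $K$ edges of both queues.
\item \textbf{Step 4.} Enter these at most $2K+1$ new estimates into the graphs $G_\ell$.
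\end{itemize}
For a query $(\eps,\mu)$, take $\ell=\gamma\lceil\eps/\gamma\rceil$, so that $G_\ell$ consists of the edges with $\tsig\ge\eps$. List the core vertices by scanning the groups from the largest degree down to $\mu$. From each core vertex not yet visited, search $G_\ell$, expanding only core vertices. The vertices reached form one cluster. Duplicates are avoided by marks in a preallocated array, which are cleared afterwards.

\subsection{Theoretical Analysis}

\begin{theorem}\label{thm:amortized}
Fix a constant $\rho$, and let $\delta^*\in(0,1)$. There is an implementation of \alg{} with the following guarantees against every adaptive adversary that makes $M$ updates, where $M$ is unknown to the algorithm.
\begin{itemize}
\item With probability at least $1-\delta^*$, inequality~\eqref{eq:goal} holds for all edges after every update. In particular, all answers are valid.
\item The expected amortized update time is $O\bigl(1+\frac{\log(M/\delta^*)}{\log n}\bigr)$.
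\item The space is always $O(n+m)$, and each query takes $O(1+\mcr)$ time.
\end{itemize}
\end{theorem}

We first analyse a run with one value of $\lambda$, treating the dictionary as an abstract data type. Such a run is independent of the dictionary's random bits, so Fact~\ref{fact:dict} applies to it.

\begin{lemma}\label{lem:adaptive}
Suppose that an adaptive adversary makes at most $M_0$ updates. Except with probability $M_0e^{-\Omega(\lambda)}$, the function $h$ is good for every comparison made, and every call of \Est{} has error at most $\alpha$.
\end{lemma}

\begin{proof}
Define an \emph{ideal run}, in which every call of \Est{} is replaced by a fresh sample from $\mathcal D_p$, where $p$ is the true value of the comparison. By Lemma~\ref{lem:snapshot}, the comparisons are determined by the updates. The answers to queries, including their order of presentation, are determined by the operations and the outputs of the calls. Hence the sequence of comparisons in the ideal run is independent of $h$. It has length $O(M_0)$. By Lemma~\ref{lem:sketch} and Theorem~\ref{thm:hide}, both conclusions hold in the ideal run, except with probability $M_0e^{-\Omega(\lambda)}$.

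Now couple the real and ideal runs, giving them the same $h$ and the same random bits for the adversary. As long as all outputs agree, the runs make the same next comparison. Condition on $h$ and on the past; this fixes the hints. If $h$ is good for the comparison, Theorem~\ref{thm:hide} lets us couple the next outputs so that they differ with negligible probability. Thus the probability that the runs first differ at a comparison for which $h$ is good is at most $M_0e^{-\Omega(\lambda)}$. Outside this event and the exceptional event of the ideal run, the two runs agree throughout.
\end{proof}

Let $\tau_i$ be the number of ticks spent on the $i$th update, excluding the calls for which $h$ is not good. An update consists of $O(1)$ calls and $O(1)$ further ticks. Theorem~\ref{thm:hide} therefore gives
\begin{equation}\label{eq:moments}
\E[\tau_i^6\mid\text{past}]=O(1)\qquad\text{and}\qquad\tau_i\le U=O(\lambda^5),
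\end{equation}
where the past includes $h$ and the adversary's random bits. The excluded calls cost $O(\lambda^5)$ ticks per update, and they occur only in the exceptional event of Lemma~\ref{lem:adaptive}.

\begin{proof}[Proof of Theorem~\ref{thm:amortized}]
Use the dictionary of Fact~\ref{fact:dict}(a), and divide the updates into phases of length $n^2$. In phase $k$, let $\lambda$ be the least power of two that is at least $C\log(nk/\delta^*)$, for a large constant $C$. At the start of a phase, initialize the structure with a new $h$ and insert the current edges. Including these insertions, a phase has at most $2n^2$ updates. If $\lambda>n^2$, omit the sketches and compute each intersection exactly, in $O(n)=O(\lambda/L)$ time.

\emph{Correctness.} By Lemmas~\ref{lem:refresh} and~\ref{lem:adaptive}, phase $k$ fails with probability at most $2n^2e^{-\Omega(\lambda)}$. For large $C$, this is at most $\delta^*/(k(k+1))$, and these bounds sum to at most $\delta^*$.

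\emph{Update time.} By~\eqref{eq:moments}, an update costs $O(1)+O(\lambda^5)n^2e^{-\Omega(\lambda)}=O(1)$ ticks in expectation. Each restart is charged to the preceding phase. Since $k\le M$, a tick is $O(1+\log(M/\delta^*)/\log n)$ operations.

\emph{Space and queries.} The snapshots take $O(n+m)$ words by Lemma~\ref{lem:snapshot}. Everything else takes $O(1)$ words per vertex or edge. A query examines only core vertices and their similar edges, and it uses the dictionary only for lookups. As $\mu\ge1$, there are at most $2\mcr$ core vertices.
\end{proof}

\section{The Worst-Case Algorithm}\label{sec:worst}

\begin{theorem}\label{thm:worst}
Fix constants $\rho$ and $c$, and consider at most $n^c$ operations. There are algorithms such that, with probability at least $1-n^{-c}$, all answers are valid, the space is always $O(n+m)$, every update takes $O(1)$ time, and the query times are as follows.
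\begin{itemize}
\item Against an oblivious adversary, every query takes $O(1+\mcr)$ time.
\item Against an adaptive adversary, every query takes $O(1+\mcr+B)$ time, with a delay $B=O(\log^6 n)$.
\end{itemize}
In the second case, the delay of each query also satisfies $\E[B]=O(1)$.
\end{theorem}

\begin{proof}
Take $\lambda=\Theta(\log n)$, with a large constant depending on $\rho$ and $c$. Use the dictionary of Fact~\ref{fact:dict}(b), with an exponent larger than $c$. If a dictionary operation exceeds its time bound, halt and count the run as a failure. A tick now takes $O(1)$ time.

\emph{Oblivious adversary.} Replace \Est{} by the single hint $\hat p_j$ with $j=\log_2(1/\alpha)$. Every update then costs $O(1)$ ticks. The comparisons are fixed in advance, so Lemma~\ref{lem:sketch}, a union bound and Lemma~\ref{lem:refresh} give correctness.

\emph{Adaptive adversary.} Let $W\ge2$ be a constant with $W\ge2\,\E[\tau_i\mid\text{past}]$ for all $i$. An arriving update is appended to a buffer. We then run \alg{} on the buffered updates, in order, for $W$ ticks or until the buffer is empty. A query first completes all buffered work; the number of ticks needed is its delay $B$. The answers are exactly those of the unbuffered algorithm, so Lemmas~\ref{lem:refresh} and~\ref{lem:adaptive} still apply.

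Outside the exceptional event of Lemma~\ref{lem:adaptive}, the work pending after update $i$ is at most
\begin{equation}\label{eq:backlog}
\max_{k\ge0}\ \sum_{t=i-k+1}^{i}(\tau_t-W),
\end{equation}
where only updates since the previous query need be included. Since $e^x\le1+2x$ on $[0,1]$,
\[
\E\bigl[e^{(\tau_t-W)/U}\mid\text{past}\bigr]\le(1+W/U)e^{-W/U}\le1 .
\]
By Markov's inequality, the sum of $\tau_t-W$ over a fixed interval exceeds $\lambda U$ with probability at most $e^{-\lambda}$. There are at most $n^{2c}$ intervals. So, with the required probability, the pending work is always $O(\lambda U)=O(\log^6 n)$. The buffer then holds $O(\log^6 n)$ updates, and the space remains $O(n+m)$.

For the expectation, fix a query. Condition on the adversary's random bits and on the run up to the previous query. The adversary learns nothing between queries, so the index $i$ in~\eqref{eq:backlog} is now fixed. By Burkholder's inequality~\cite{burkholder}, a sum of $k$ martingale differences with bounded sixth moments has sixth moment $O(k^3)$. Apply this to the differences $\tau_t-\E[\tau_t\mid\text{past}]$. For $x\ge1$, expression~\eqref{eq:backlog} is at least $x$ with probability at most
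\[
\sum_{k\ge1}\frac{O(k^3)}{(x+kW/2)^6}=O(x^{-2}).
\]
Its expectation is therefore $O(1)$. The excluded calls add at most $O(n^c\lambda^5)\cdot n^ce^{-\Omega(\lambda)}=o(1)$ to $\E[B]$.
\end{proof}

\section{Extensions and Limits}\label{sec:limits}

\subsection{Cluster-Group-By Queries}

Let $\eps$ and $\mu$ be fixed constants. Given $Q\subseteq V$, a \emph{cluster-group-by} query asks for the non-empty intersections of $Q$ with the clusters. Ruan et al.~\cite{rgww} reduce these queries to dynamic connectivity. For polynomial $M$ and $1/\delta^*$, our labelling makes the overhead of their reduction constant.

\begin{corollary}
Cluster-group-by queries can be answered in $O(|Q|\log n)$ time, with the correctness guarantee of Theorem~\ref{thm:amortized} and expected amortized update time $O\bigl(\log n(\log\log n)^2+\frac{\log(M/\delta^*)}{\log n}\bigr)$.
\end{corollary}

\begin{proof}
An update flips $O(1)$ labels, amortized over the restarts. A flip changes the core status of a vertex only if its number of similar edges passes between $\mu-1$ and $\mu$. So each flip changes $O(\mu)$ edges of the sim-core graph. Maintain a spanning forest of this graph in $O(\log n(\log\log n)^2)$ expected amortized time per change~\cite{hhkpt}. Store the forest in Euler-tour trees, which identify a component in $O(\log n)$ time. A vertex of $Q$ needs one identification if it is a core vertex, and fewer than $\mu$ otherwise. Output the groups in lexicographic order, so that the answer does not depend on the forest.
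\end{proof}

Constant update time is impossible with this query time. Take $\mu=1$ and $\eps+\rho\le1/2$. In a disjoint union of paths, every edge has similarity at least $1/2$, so a query with $|Q|=2$ tests connectivity. For connectivity in such graphs, P\u{a}tra\c{s}cu and Demaine~\cite{pd} show that the update and query times satisfy $t_u\log(2+t_q/t_u)=\Omega(\log n)$, even with amortization and polynomially small error. Thus $t_u=O(1)$ forces $t_q=n^{\Omega(1)}$.

\subsection{Public Sketches Need Logarithmic Time}

An adversary who knows $h$ can choose the worst pair of sets. In that setting, no linear-size representation of individual sets improves on fresh sampling. The proof uses cell sampling~\cite{ptw}.

\begin{theorem}\label{thm:public}
Suppose that every $S\subseteq V$ has a fixed representation of at most $A|S|$ words, for a constant $A$. Consider a randomized procedure that is given $T$ and reads words of the representation of $S$. Suppose that it accepts with probability at least $1-1/n$ whenever $S=T$, and with probability at most $1/n$ whenever $\sigma(S,T)\le1/2$. Then, on some input, it reads $\Omega(\log n)$ words in expectation.
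\end{theorem}

\begin{proof}
Choose a prime $q\in[\sqrt n/2,\sqrt n]$, and identify $\mathbb F_q^2$ with a subset of $V$. Let $\mathcal F$ consist of the graphs of the polynomials of degree less than $q/2$. It contains at least $q^{q/2}$ sets of size $q$. Any two share fewer than $q/2$ elements, and so have similarity at most $1/2$.

Suppose that the expected number of reads is always at most $t$. Mark each of the $Aq$ addresses independently with a small constant probability $\theta$, and draw $S\in\mathcal F$ uniformly. Let $\mathcal E$ be the event that the run with $T=S$ accepts and reads only marked words. By Markov's inequality, the run accepts within $2t$ reads with probability at least $1/3$. Hence $\Pr[\mathcal E]\ge\theta^{2t}/3$.

Except with probability $e^{-\Omega(q)}$, at most $2\theta Aq$ addresses are marked. A word has $O(\log q)$ bits, so for small $\theta$ the marked words then have at most $q^{q/4}$ possible contents. Therefore, except with probability $e^{-\Omega(q)}$, another set $S'\in\mathcal F$ has the same marked words as $S$. Fix such a marking and such an $S$. Every choice of random bits that yields $\mathcal E$ also makes the procedure accept when $S'$ is stored and $T=S$. These choices have probability at most $1/n$. Thus $\theta^{2t}/3\le1/n+e^{-\Omega(q)}$, and $t=\Omega(\log n)$.
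\end{proof}

\section{Conclusion}\label{sec:conclusion}

Approximate structural clustering can be maintained for all parameters in linear space and constant worst-case update time, with high probability, even when the updates depend on earlier answers. Two questions remain open. First, against an adaptive adversary, we obtain either constant worst-case update time or $O(1+\mcr)$ worst-case query time, with the other bound holding in expectation. We do not know whether both can hold in the worst case. Second, Theorem~\ref{thm:public} concerns only sets that are represented separately. It does not exclude a different algorithm with constant update time that is deterministic, or that tolerates an adversary who reads its memory.

\end{document}
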